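\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ee}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Reconstruction from covariograms: a short proof]
{A short consistency proof for the reconstruction of convex bodies from covariograms and Fourier moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 42B10; secondary: 52A39, 62H35}
\keywords{Convex body, covariogram, least squares, mixed volume, phase retrieval}

\begin{abstract}
Bianchi, Gardner, and Kiderlen proved that a least squares algorithm recovers a convex body, almost surely and up to reflection, from noisy samples of its covariogram, provided that the covariogram determines the body. We derive their theorem, for the same algorithm and under weaker hypotheses, from two short lemmas. One uses Minkowski's first inequality to show that an explicit circumscribed polytope approximates the body. The other is a variance computation. We also give short consistency proofs for the algorithms that supply the facet normals and for the corresponding phase retrieval algorithms, correcting two auxiliary statements along the way.
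\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A diffraction experiment records the modulus of a Fourier transform but not its phase. Recovering a function from such data is the {\em Phase Retrieval Problem}. For the characteristic function $1_K$ of a convex body $K$ in $\R^n$, it is a problem in geometry. Indeed, Matheron's {\em covariogram} \cite{M},
$$g_K(x)=V(K\cap(K+x)),$$
where $V$ is volume, equals $1_K*1_{-K}$, so that $\widehat{g_K}=|\widehat{1_K}|^2$.

Say that $K$ is {\em determined} if every convex body with covariogram $g_K$ is a translate of $K$ or $-K$. Planar convex bodies are determined, by a theorem of Averkov and Bianchi \cite{AB}. Bianchi proved the same for three-dimensional convex polytopes \cite{B09} and found counterexamples for $n\ge4$ \cite{B05}. A recent preprint of Liu, Lu, Sun, and Yang \cite{LLSY} gives a positive answer for all convex bodies in $\R^3$. None of these results is used below.

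Our subject is reconstruction. Bianchi, Gardner, and Kiderlen \cite{BGK} solved the following problems for an unknown convex body $K_0$ that lies in the unit cube and has its centroid at the origin.

\smallskip
\noindent{\bf Problem 1.} Approximate $K_0$, given finitely many noisy values of $g_{K_0}$.

\noindent{\bf Problem 2.} Do the same with values of $|\widehat{1_{K_0}}|^2$.

\noindent{\bf Problem 3.} Do the same with values of $|\widehat{1_{K_0}}|$.
\smallskip

Their method has two stages. The first produces a polytope $Q_k$ close to the Blaschke body or to the difference body of $K_0$. The second, Algorithm NoisyCovLSQ, fits covariogram data by least squares, using polytopes whose facet normals are among those of $Q_k$. Their main theorem \cite[Theorem~4.10]{BGK} states that if $K_0$ is determined, then the output $P_k$ satisfies
$$\min\{\delta(K_0,P_k),\delta(-K_0,P_k)\}\to0$$
almost surely, where $\delta$ is the Hausdorff metric. We know of no earlier proof other than the original one.

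Two things have to be shown: some polytope admissible in the least squares problem is close to $K_0$, and the noise averages out uniformly over all covariograms. In \cite{BGK}, the polytope is found by moving the surface area measure of $K_0$ onto the normals of $Q_k$, rebalancing it with the help of a determinant estimate, and solving a Minkowski problem. The error is estimated in the Prohorov metric and transferred to the Hausdorff metric using radius bounds from \cite{GM}. The noise is treated by nets with bracketing, an inequality for inner parallel bodies, and a strong law from \cite{HMT}. Altogether there are nine preparatory statements.

We use instead the polytope {\em circumscribed} about $K_0$ with the normals of $Q_k$. It has the same first mixed volume with $Q_k$ as $K_0$ has, and Minkowski's first inequality then forces its volume down to that of $K_0$. No measure has to be approximated. As for the noise, covariograms form a compact set in the supremum norm, and an average over the sampling grid has variance $O(k^{-n})$, which is summable because $n\ge2$. These two observations yield Theorem~\ref{main}, which contains the main theorem of \cite{BGK}. It requires only second moments in place of third, and $Q_k$ may depend on the measurements.

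The closest precedent for the geometric step is work of Hug and Schneider \cite[Proposition~1 and Lemma~1]{HS}. They characterize the bodies that can be approximated from outside by polytopes with normals in a fixed set, and they combine Minkowski's inequality with domination of the surface area measure as we do. Here the set of normals varies with $k$, and the mixed volume identity takes care of this. The net argument for the noise is classical in nonlinear regression; see Jennrich \cite{J}. The least squares comparison and the closing compactness argument are retained from \cite{BGK}, and all the algorithms are taken from that paper.

To make the solution of Problems 1--3 complete, we go on to treat the first stage and phase retrieval. Theorems 5.4, 8.1, 8.3, 9.1, and 9.2 of \cite{BGK}, and the consistency assertion of Theorem~6.4, are recovered in full. Two assertions about the first-stage estimate of the difference body have to be amended. The rate in \cite[Theorem~6.4]{BGK} needs a term for the bandwidth, and \cite[Theorems~8.4 and~9.3]{BGK} need a further lower bound on the threshold. Examples in the Appendix show that they fail as stated. This does not affect the main theorem.

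\section{Guide to the paper}

\noindent\S\ref{prelim} lists the textbook facts that we use.

\noindent\S\ref{mainsec} contains the whole proof of the main theorem. It depends only on \S\S\ref{basic}--\ref{covsec}.

\noindent\S\ref{blasec} and \S\ref{diffsec} deal with the two first-stage algorithms for Problem~1.

\noindent\S\ref{sqsec} and \S\ref{modsec} deal with Problems~2 and~3.

\noindent\S\ref{app}, the Appendix, gives the two examples just mentioned.

\section{Definitions, notation, and standard results}\label{prelim}

\subsection{Basic notation}\label{basic}

Throughout, $n\ge2$. We write $o$, $B^n$, and $S^{n-1}$ for the origin, unit ball, and unit sphere, $e_1,\dots,e_n$ for the standard basis, and
$$C_0^n=[-1/2,1/2]^n,\qquad G_k=2C_0^n\cap(1/k)\Z^n.$$
When a set $T_k$ of $m_k$ sampling points has been specified, we put
$$\langle f,h\rangle_k=\frac1{m_k}\sum_{x\in T_k}f(x)h(x),\qquad |f|_k=\langle f,f\rangle_k^{1/2}.$$

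A {\em noise of order $p$} is a triangular array of zero mean random variables that are independent for each fixed $k$ and have uniformly bounded $p$th absolute moments. If $p\in\{2,4\}$ and $Y_1,\dots,Y_m$ are independent, with $EY_i=0$ and $EY_i^p\le A$, then expanding the power gives
\begin{equation}\label{moment}
E\Big(\sum_i a_iY_i\Big)^p\le 3A\Big(\sum_i a_i^2\Big)^{p/2}
\end{equation}
for all real $a_1,\dots,a_m$.

\subsection{Convex geometry}

The facts in this subsection can be found in \cite[Sections 1.8, 5.1, 7.2, and 8.2]{S}. A {\em convex body} is a compact convex set with interior points. We denote by $h_K$, $S(K,\cdot)$, and $c(K)$ the support function, surface area measure, and centroid of $K$. Convergence of compact convex sets refers to the Hausdorff metric $\delta(K,L)=\max_{S^{n-1}}|h_K-h_L|$. By Blaschke's selection theorem, every bounded sequence has a convergent subsequence. In particular, the class $\cK$ of nonempty compact convex subsets of $C_0^n$ is compact.

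If $K_k\to K$, then $V(K_k\triangle K)\to0$, and if $K$ is a convex body, then $c(K_k)\to c(K)$. If $o\in\inte K$, then $K_k\to K$ if and only if, for large $k$,
\begin{equation}\label{sandwich}
\lambda_k^{-1}K\subset K_k\subset\lambda_kK,\qquad\text{where }1\le\lambda_k\to1.
\end{equation}

The {\em first mixed volume} of convex bodies $K$ and $L$ is
\begin{equation}\label{mixed}
V_1(K,L)=\frac1n\int_{S^{n-1}}h_L(u)\,dS(K,u).
\end{equation}
It is increasing in each argument and homogeneous of degree $n-1$ in $K$, and $V_1(K,K)=V(K)$. {\em Minkowski's first inequality} states that
\begin{equation}\label{mink}
V_1(K,L)\ge V(K)^{(n-1)/n}V(L)^{1/n}.
\end{equation}

The {\em difference body} of $K$ is $DK=K+(-K)$. The {\em Blaschke body} $\nabla K$ is the $o$-symmetric convex body with surface area measure $\frac12S(K,\cdot)+\frac12S(-K,\cdot)$. We have
\begin{equation}\label{dom}
S(K,\cdot)\le2S(Q,\cdot)\qquad\text{for }Q=\nabla K\text{ and for }Q=DK.
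\end{equation}
For $\nabla K$ this is immediate. For $DK$ it holds because $S(K+L,\cdot)$ is a sum of mixed area measures, all nonnegative, one of which is $S(K,\cdot)$.

\subsection{The covariogram}\label{covsec}

The function $g_K=1_K*1_{-K}$ is continuous, vanishes outside $DK$, and satisfies $0\le g_K\le g_K(o)=V(K)$. Directly from the definition,
$$\|g_K-g_L\|_\infty\le2V(K\triangle L).$$
Hence $K\mapsto g_K$ is continuous with respect to the supremum norm, and
$$\cG=\{g_K:K\in\cK\}$$
is a compact set of continuous functions, all vanishing outside $2C_0^n$.

\subsection{Brightness functions}

The {\em brightness} $b_K(u)$, $u\in S^{n-1}$, is the $(n-1)$-dimensional volume of the projection $K|u^\perp$. It is continuous in $K$, and it is positive for all $u$ exactly when $K$ is a convex body. The function $b_K$ is the support function of an $o$-symmetric set, the projection body, so it is even and has Lipschitz constant at most $\|b_K\|_\infty$. By Cauchy's projection formula, $b_{\nabla K}=b_K$. By Aleksandrov's projection theorem, two $o$-symmetric convex bodies with the same brightness function coincide. See \cite[Chapters 3 and~4]{G}.

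If $Q$ is an $o$-symmetric convex body and $tu\in Q$, where $t>0$ and $u\in S^{n-1}$, then
\begin{equation}\label{radius}
\frac{2t}{n}\,b_Q(u)\le V(Q)\le\|b_Q\|_\infty^{n/(n-1)}.
\end{equation}
The left inequality holds because the Steiner symmetral of $Q$ in the direction $u$ contains the double cone with base $Q|u^\perp$ and apices $\pm tu$. The right one follows from the Loomis--Whitney inequality $V(Q)^{n-1}\le\prod_jb_Q(e_j)$; see \cite{LW}.

Finally, let $\ell(y)$ be the length of the chord of a convex body $K$ on the line $y+\R u$. Fubini's theorem gives Matheron's formula
\begin{equation}\label{deriv}
\frac{g_K(o)-g_K(tu)}t=\int_{K|u^\perp}\min\{1,\ell(y)/t\}\,dy\ \uparrow\ b_K(u)\qquad\text{as }t\downarrow0.
\end{equation}
By Dini's theorem, the convergence is uniform in $u$.

\section{The main algorithm and its consistency}\label{mainsec}

From now on, $K_0\subset C_0^n$ is a convex body with $c(K_0)=o$.

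\medskip
\noindent{\bf Algorithm NoisyCovLSQ}
\smallskip

{\it Input:} Measurements $M_k(x)=g_{K_0}(x)+N_k(x)$, $x\in G_k$, where $(N_k(x))$ is a noise of order~2; an $o$-symmetric convex polytope $Q_k$, where, almost surely, $Q_k\to\nabla K_0$ or $Q_k\to DK_0$.

{\it Task:} Approximate $K_0$ or $-K_0$.

{\it Action:} Call a convex polytope {\em admissible} if its centroid is $o$ and its outer facet normals are among those of $Q_k$. Choose an admissible $P$ minimizing
$$\sum_{x\in G_k}\big(M_k(x)-g_{P\cap C_0^n}(x)\big)^2.$$
Put $L_k=P\cap C_0^n$ and return $P_k=L_k-c(L_k)$.
\medskip

In \cite{BGK} the admissible polytopes are parametrized by their facet areas, which by Minkowski's existence and uniqueness theorem is only a change of variables. It makes no difference below whether degenerate polytopes are also allowed.

\begin{lem}\label{circ}
Let $K$ be a convex body and let $Q=\nabla K$ or $Q=DK$. Let $Q_k\to Q$, where $Q_k$ is an $n$-dimensional convex polytope whose set of outer unit facet normals is $U_k$. Then the polytopes
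$$J_k=\{x\in\R^n:x\cdot u\le h_K(u)\text{ for all }u\in U_k\}$$
converge to $K$.
\end{lem}

\begin{proof}
The set $J_k$ is bounded, since $U_k$ lies in no closed hemisphere. It contains $K$, and $h_{J_k}=h_K$ on $U_k$, the support of $S(Q_k,\cdot)$. Thus $V_1(Q_k,J_k)=V_1(Q_k,K)$. Choosing $\lambda_k\to1$ with $\lambda_k^{-1}Q\subset Q_k\subset\lambda_kQ$, we get
$$V_1(Q,J_k)\le\lambda_k^{n-1}V_1(Q_k,J_k)=\lambda_k^{n-1}V_1(Q_k,K)\le\lambda_k^{2n-2}V_1(Q,K).$$
Since $h_{J_k}-h_K\ge0$, it follows from \eqref{mixed} and \eqref{dom} that
$$0\le V_1(K,J_k)-V(K)\le2\big(V_1(Q,J_k)-V_1(Q,K)\big)\to0.$$
By \eqref{mink} and $J_k\supset K$, this gives $V(J_k)\to V(K)$.

If $J_k\not\to K$, then by convexity there is an $\ee>0$ such that infinitely many $J_k$ contain a point at distance exactly $\ee$ from $K$. An accumulation point $x$ of these points satisfies $x\notin K$ and $V(\conv(K\cup\{x\}))\le V(K)$, which is impossible.
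\end{proof}

The main theorem needs only the case $p=2$ of the next lemma.

\begin{lem}\label{noise}
Let $\cF$ be a set of continuous functions on a compact set $T$, compact in the supremum norm. Let $T_k\subset T$ have $m_k$ elements, and let $N_k(x)$, $x\in T_k$, be a noise of order $p\in\{2,4\}$. If $\sum_km_k^{-p/2}<\infty$, then, almost surely,
$$\sup_{f\in\cF}|\langle f,N_k\rangle_k|\to0.$$
\end{lem}

\begin{proof}
For each bounded $f$, \eqref{moment} gives $E\sum_k\langle f,N_k\rangle_k^p<\infty$, so $\langle f,N_k\rangle_k\to0$ almost surely. Applying this with $f=1$ to the noise $|N_k(x)|-E|N_k(x)|$, we see that, almost surely, $\limsup_k\langle1,|N_k|\rangle_k\le\sigma$, where $\sigma=\sup_{k,x}E|N_k(x)|<\infty$. If $f_1,\dots,f_m$ is an $\ee$-net in $\cF$, then
$$\sup_{f\in\cF}|\langle f,N_k\rangle_k|\le\max_j|\langle f_j,N_k\rangle_k|+\ee\langle1,|N_k|\rangle_k.$$
The upper limit of the right side is almost surely at most $\ee\sigma$. Let $\ee\to0$ along a sequence.
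\end{proof}

\begin{thm}\label{main}
Let $P_k$ be outputs of Algorithm NoisyCovLSQ. Almost surely, every subsequence of $(P_k)$ has a further subsequence converging to a convex body with centroid $o$ and covariogram $g_{K_0}$. In particular, if $K_0$ is determined, then, almost surely,
$$\min\{\delta(K_0,P_k),\delta(-K_0,P_k)\}\to0.$$
\end{thm}

\begin{proof}
Take $T_k=G_k$. Since $\sum_k(2k+1)^{-n}<\infty$, Lemma~\ref{noise} shows that, almost surely,
\begin{equation}\label{wk}
w_k=\sup_{g\in\cG}|\langle g,M_k-g_{K_0}\rangle_k|\to0.
\end{equation}
Fix a realization for which \eqref{wk} holds and $Q_k$ converges to $\nabla K_0$ or $DK_0$.

For large $k$, let $J_k$ be as in Lemma~\ref{circ} with $K=K_0$. The polytopes $J_k-c(J_k)$ are admissible and converge to $K_0$. So they satisfy \eqref{sandwich} with $K=K_0$, and since $\lambda_k^{-1}K_0\subset C_0^n$, so do the sets $A_k=(J_k-c(J_k))\cap C_0^n$. Hence $A_k\to K_0$. By minimality, $|M_k-g_{L_k}|_k^2\le|M_k-g_{A_k}|_k^2$, and expanding the squares gives
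$$|g_{L_k}-g_{K_0}|_k^2\le|g_{A_k}-g_{K_0}|_k^2+2\langle g_{L_k}-g_{A_k},M_k-g_{K_0}\rangle_k
\le\|g_{A_k}-g_{K_0}\|_\infty^2+4w_k\to0.$$

Every subsequence of $(L_k)$ has a further subsequence converging to some $L\in\cK$. Along it, $g_{L_k}\to g_L$ uniformly, so $|g_L-g_{K_0}|_k^2\to0$. These Riemann sums converge to $2^{-n}\int_{2C_0^n}(g_L-g_{K_0})^2$, whence $g_L=g_{K_0}$. In particular, $V(L)=V(K_0)>0$, so $L$ is a convex body and $P_k\to L-c(L)$ along the subsequence. If $K_0$ is determined, then $L-c(L)=\pm K_0$.
\end{proof}

\begin{rem}\label{only}
The proof uses no property of the measurements other than \eqref{wk}.
\end{rem}

\section{Approximating the Blaschke body}\label{blasec}

Let $u_1,u_2,\dots$ be mutually nonparallel unit vectors and take $T_k=\{u_1,\dots,u_k\}$. We assume that
\begin{equation}\label{spread}
\liminf_{k\to\infty}\frac1k\,\#\{i\le k:u_i\in U\cup(-U)\}>0
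\end{equation}
for each nonempty open $U\subset S^{n-1}$. This holds if $u_1,-u_1,u_2,-u_2,\dots$ is evenly spread in the sense of \cite{BGK}.

\medskip
\noindent{\bf Algorithm NoisyCovBlaschke}
\smallskip

{\it Input:} For $i\le k$ and $j\le k^2$, measurements $M^{(1)}_{ijk}$ of $g_{K_0}(o)$ and $M^{(2)}_{ijk}$ of $g_{K_0}(u_i/k)$, whose errors together form a noise of order~4.

{\it Task:} Approximate $\nabla K_0$.

{\it Action:} 1. Put $y_k(u_i)=k^{-1}\sum_{j=1}^{k^2}\big(M^{(1)}_{ijk}-M^{(2)}_{ijk}\big)$.

2. Return an $o$-symmetric convex polytope $Q_k$ minimizing $|y_k-b_Q|_k$ over all $o$-symmetric compact convex sets $Q$. (This step is Algorithm NoisyBrightLSQ; see \cite{GKM}.)
\medskip

In \cite{BGK}, sixth moments are assumed. Let $\cF$ be the set of even functions on $S^{n-1}$ whose supremum norm and Lipschitz constant are at most~1. It is compact by the Arzel\`a--Ascoli theorem.

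\begin{lem}\label{bright}
Let $y_k$ be any data with $v_k=\sup_{f\in\cF}|\langle f,y_k-b_{K_0}\rangle_k|\to0$. Then the output $Q_k$ of Step~2 converges to $\nabla K_0$.
\end{lem}

\begin{proof}
Put $b=b_{K_0}$, $s_k=\|b_{Q_k}\|_\infty+\|b\|_\infty$, and $f_k=(b_{Q_k}-b)/s_k\in\cF$. Comparing $Q_k$ with $\nabla K_0$ in Step~2 gives $|b_{Q_k}-b|_k^2\le2\langle b_{Q_k}-b,y_k-b\rangle_k$, so
$$|f_k|_k^2\le2v_k/s_k\le2v_k/\|b\|_\infty\to0.$$
Any accumulation point $f\in\cF$ of $(f_k)$ therefore has $\liminf_k|f|_k=0$, and so $f=0$ by \eqref{spread}. Thus $\|f_k\|_\infty\to0$. As $s_k\le2\|b\|_\infty+s_k\|f_k\|_\infty$, the sequence $(s_k)$ is bounded, and $b_{Q_k}\to b$ uniformly. Since $\min b>0$, \eqref{radius} shows that $(Q_k)$ is bounded. Each accumulation point is $o$-symmetric with brightness function $b$, so it equals $\nabla K_0$ by Aleksandrov's theorem.
\end{proof}

\begin{thm}\label{blaschke}
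Almost surely, the output of Algorithm NoisyCovBlaschke converges to $\nabla K_0$.
\end{thm}

\begin{proof}
We have $y_k(u_i)=k\big(g_{K_0}(o)-g_{K_0}(u_i/k)\big)+N_k(u_i)$, where $N_k(u_i)$ is a combination of $2k^2$ errors with coefficients $\pm1/k$. By \eqref{moment}, $(N_k(u_i))$ is a noise of order~4. The hypothesis of Lemma~\ref{bright} now holds almost surely, by \eqref{deriv} and by Lemma~\ref{noise} with $p=4$ and $m_k=k$.
\end{proof}

\section{Approximating the difference body}\label{diffsec}

The position of the centroid of $K_0$ plays no role in this section. Let $\varphi\ge0$ be bounded and measurable, with support in $C_0^n$ and integral~1. Let $\ee_k$ and $\delta_k$ be positive and tend to zero. For $x,y\in(1/k)\Z^n$, put
$$\beta_k(x,y)=\ee_k^{-n}\int_{y+(1/k)C_0^n}\varphi\Big(\frac{x-z}{\ee_k}\Big)\,dz,\qquad
\Phi_kf(x)=\sum_{y\in G_k}\beta_k(x,y)f(y).$$
For fixed $x$, the weights $\beta_k(x,y)$ sum to 1 over $(1/k)\Z^n$, are at most $\|\varphi\|_\infty(k\ee_k)^{-n}$, and vanish when $|x-y|$ exceeds $\rho_k=\sqrt n(\ee_k+1/k)$.

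\medskip
\noindent{\bf Algorithm NoisyCovDiff($\varphi$)}
\smallskip

{\it Input:} The bandwidth $\ee_k$; the threshold $\delta_k$; measurements $M_k(x)=g_{K_0}(x)+N_k(x)$, $x\in G_k$, with a noise of order~4.

{\it Task:} Approximate $DK_0$.

{\it Action:} Put $S_k=\{x\in G_k:\Phi_kM_k(x)\ge\delta_k\}$ and return $Q_k=\frac12D(\conv S_k)$.

\begin{lem}\label{level}
Let $M_k$ be any data with $\max_{G_k}|\Phi_k(M_k-g_{K_0})|<\delta_k$ for large $k$. Then
\begin{equation}\label{rate}
\delta(DK_0,Q_k)\le\sqrt n\,\big(2\delta_k/V(K_0)\big)^{1/n}+O(\ee_k+1/k).
\end{equation}
\end{lem}

\begin{proof}
Since $g_{K_0}$ vanishes at lattice points outside $G_k$, the number $\Phi_kg_{K_0}(x)$ is an average of values of $g_{K_0}$ in $x+\rho_kB^n$. It is positive for $x\in S_k$, so $S_k\subset DK_0+\rho_kB^n$.

Choose $r>0$ with $rB^n\subset DK_0$. Put $t=(2\delta_k/V(K_0))^{1/n}$ and $\theta=1-t-2\rho_k/r$, which is positive for large $k$. If $x=(1-t)(p-q)$ with $p,q\in K_0$, then $K_0\cap(K_0+x)$ contains $tK_0+(1-t)p$. Hence $g_{K_0}\ge2\delta_k$ on $(1-t)DK_0$, a set containing $\theta DK_0+2\rho_kB^n$. It follows that $S_k$ contains every lattice point within distance $\rho_k$ of $\theta DK_0$, and so the vertices of every lattice cell meeting $\theta DK_0$. Therefore
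$$\theta DK_0\subset\conv S_k\subset DK_0+\rho_kB^n.$$
Both bounds are convex and $o$-symmetric, so they also hold for $Q_k$. As $DK_0\subset\sqrt nB^n$, this proves \eqref{rate}.
\end{proof}

\begin{thm}\label{diff}
Suppose that
\begin{equation}\label{cond1}
\liminf_{k\to\infty}\delta_k^4\ee_k^{3n}k^{n-3/2}>0.
\end{equation}
Then, almost surely, the output of Algorithm NoisyCovDiff($\varphi$) satisfies \eqref{rate} and hence converges to $DK_0$.
\end{thm}

\begin{proof}
We have $\sum_y\beta_k(x,y)^2\le\|\varphi\|_\infty(k\ee_k)^{-n}$. By \eqref{moment}, Markov's inequality, and \eqref{cond1},
$$\Pr\Big(\max_{G_k}|\Phi_kN_k|\ge\delta_k\Big)=O\big(k^n\delta_k^{-4}(k\ee_k)^{-2n}\big)=O(k^{-3/2}).$$
Apply the Borel--Cantelli lemma and Lemma~\ref{level}.
\end{proof}

\section{Phase retrieval from the squared modulus}\label{sqsec}

Fix $0<\gamma<1$ and let $Z_k=\{-k,\dots,k\}^n$. The measurements are now
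\begin{equation}\label{sqmeas}
\widetilde g_{zk}=|\widehat{1_{K_0}}(z/k^\gamma)|^2+X_{zk},
\end{equation}
taken at $o$ and at one point of each pair $\pm z$ in $Z_k\setminus\{o\}$, where $(X_{zk})$ is a noise of order~4. Extend $\widetilde g_{zk}$ and $X_{zk}$ evenly to $Z_k$, and put
$$M_k(x)=\frac1{(2\pi k^\gamma)^n}\sum_{z\in Z_k}\widetilde g_{zk}\cos\frac{z\cdot x}{k^\gamma},\qquad
N_k(x)=\frac1{(2\pi k^\gamma)^n}\sum_{z\in Z_k}X_{zk}\cos\frac{z\cdot x}{k^\gamma}.$$
Algorithms {\bf NoisyMod$^2$LSQ} and {\bf NoisyMod$^2$Diff($\varphi$)} perform the actions of Sections~\ref{mainsec} and~\ref{diffsec} with this $M_k$. Algorithm {\bf NoisyMod$^2$Blaschke} performs Step~2 of Section~\ref{blasec} with $y_k(u_i)=(M_k(o)-M_k(h_ku_i))/h_k$, for a given step size $h_k>0$.

The proof of the next lemma is the classical truncation argument for characteristic functions of probability measures; see \cite[Section~26]{Bi}.

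\begin{lem}\label{fourier}
Uniformly for $x\in2C_0^n$,
$$E\,N_k(x)^4=O(k^{2n-4n\gamma})\qquad\text{and}\qquad|M_k(x)-N_k(x)-g_{K_0}(x)|\le2nk^{\gamma-1}.$$
\end{lem}

\begin{proof}
The variable $N_k(x)$ is a combination of $O(k^n)$ independent errors with coefficients $O(k^{-n\gamma})$, so \eqref{moment} gives the first estimate.

The Fourier coefficients of $g_{K_0}$ on the cube $[-\pi k^\gamma,\pi k^\gamma]^n$ are
$$c_z=(2\pi k^\gamma)^{-n}|\widehat{1_{K_0}}(z/k^\gamma)|^2\ge0.$$
Fej\'er's theorem at $o$ shows that they are summable, so $g_{K_0}(x)=\sum_{z\in\Z^n}c_z\cos(z\cdot x/k^\gamma)$ on this cube. As $M_k-N_k$ is the partial sum over $Z_k$, it suffices to bound $\sum_{z\notin Z_k}c_z$. By \eqref{deriv}, for $0\le t\le2k^{\gamma-1}$,
$$\sum_{|z_j|>k}c_z\Big(1-\cos\frac{tz_j}{k^\gamma}\Big)\le g_{K_0}(o)-g_{K_0}(te_j)\le t\,b_{K_0}(e_j)\le t.$$
Average over this interval. The factor in parentheses becomes $1-\sin(2z_j/k)/(2z_j/k)\ge1/2$, so $\sum_{|z_j|>k}c_z\le2k^{\gamma-1}$. Now sum over $j=1,\dots,n$.
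\end{proof}

\begin{thm}\label{phase}
{\rm(i)} If $1/2+1/(4n)<\gamma<1$, then Theorem~\ref{main} holds for Algorithm NoisyMod$^{\,2}$LSQ.

{\rm(ii)} Assume \eqref{spread}. Let $h_k$ lie between two positive constant multiples of $k^{\gamma-1+\ee}$, where
$$0<\ee<1-\gamma\qquad\text{and}\qquad2n-4n\gamma+4(1-\gamma-\ee)<-1.$$
Then, almost surely, the output of Algorithm NoisyMod$^{\,2}$Blaschke converges to $\nabla K_0$.

{\rm(iii)} Suppose that $\ee_k,\delta_k\to0$, that $k^{1-\gamma}\delta_k\to\infty$, and that
\begin{equation}\label{cond2}
\liminf_{k\to\infty}\delta_k^4k^{4n\gamma-3n-3/2}>0.
\end{equation}
Then, almost surely, the output of Algorithm NoisyMod$^{\,2}$Diff($\varphi$) satisfies \eqref{rate} and hence converges to $DK_0$.
\end{thm}

\begin{proof}
Each part uses both estimates of Lemma~\ref{fourier}.

(i) Take $T_k=G_k$. By Jensen's inequality, $E|N_k|_k^4=O(k^{2n-4n\gamma})$, which is summable. Hence, almost surely, $|N_k|_k\to0$ and so $|M_k-g_{K_0}|_k\to0$. The Cauchy--Schwarz inequality gives \eqref{wk}, and Remark~\ref{only} applies.

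(ii) Take $T_k=\{u_1,\dots,u_k\}$ and put $\eta_k(u)=(N_k(o)-N_k(h_ku))/h_k$. In the same way, $E|\eta_k|_k^4=O(h_k^{-4}k^{2n-4n\gamma})$ is summable, so $|\eta_k|_k\to0$ almost surely. Since $h_k\to0$ and $k^{\gamma-1}/h_k\to0$, \eqref{deriv} shows that $\max_{T_k}|y_k-\eta_k-b_{K_0}|\to0$. Thus $|y_k-b_{K_0}|_k\to0$, and Lemma~\ref{bright} applies.

(iii) By Markov's inequality and \eqref{cond2},
$$\Pr\Big(\max_{G_k}|N_k|\ge\delta_k/2\Big)=O(k^{3n-4n\gamma}\delta_k^{-4})=O(k^{-3/2}).$$
Also $2nk^{\gamma-1}\le\delta_k/2$ for large $k$. So, almost surely, $\max_{G_k}|M_k-g_{K_0}|<\delta_k$ for large $k$, and Lemma~\ref{level} applies.
\end{proof}

The condition $k^{1-\gamma}\delta_k\to\infty$ in (iii) is absent from \cite{BGK}. It does not narrow the range $3/4+3/(8n)<\gamma<1$ considered there, since $\delta_k=1/\log(k+1)$ meets all the requirements.

\section{Phase retrieval from the modulus}\label{modsec}

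For Problem~3, two measurements $|\widehat{1_{K_0}}(z/k^\gamma)|+X^{(r)}_{zk}$, $r=1,2$, are made at each point used in \eqref{sqmeas}, and the errors together form a noise of order~4. Algorithms {\bf NoisyModLSQ}, {\bf NoisyModBlaschke}, and {\bf NoisyModDiff($\varphi$)} take the product of the two measurements as $\widetilde g_{zk}$ and proceed as in Section~\ref{sqsec}.

\begin{thm}
Theorem~\ref{phase} holds for these three algorithms.
\end{thm}

\begin{proof}
The product has the form \eqref{sqmeas}, with
$$X_{zk}=|\widehat{1_{K_0}}(z/k^\gamma)|\big(X^{(1)}_{zk}+X^{(2)}_{zk}\big)+X^{(1)}_{zk}X^{(2)}_{zk}.$$
These variables have mean zero and are independent for fixed $k$. Their fourth moments are uniformly bounded, because $|\widehat{1_{K_0}}|\le1$ and $E(X^{(1)}_{zk}X^{(2)}_{zk})^4=E(X^{(1)}_{zk})^4\,E(X^{(2)}_{zk})^4$. So this is a special case of Theorem~\ref{phase}.
\end{proof}

\section{Appendix}\label{app}

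We explain why Theorems~\ref{diff} and~\ref{phase}(iii) differ from their counterparts in \cite{BGK}. In both examples there is no noise, $n=2$, $\varphi=1_{C_0^2}$, $\delta_k=k^{-1/10}$, and $K_0=[-1/4,1/4]^2$. Thus $DK_0=C_0^2$ and $g_{K_0}(x)=\tau(x_1)\tau(x_2)$, where $\tau(t)=\max\{1/2-|t|,0\}$. By symmetry, $Q_k=\conv S_k$.

\subsection{The bandwidth}

The rate asserted in \cite[Theorem~6.4]{BGK} under \eqref{cond1} is $O(\delta_k^{1/n})$. It follows from \eqref{rate} when $\ee_k=O(\delta_k^{1/n})$, but can fail otherwise. Take $\ee_k=k^{-1/100}$, so that \eqref{cond1} holds. Up to $O(1/k)$, the number $\Phi_kg_{K_0}(x)$ is the mean of $g_{K_0}$ over $x+\ee_kC_0^2$. At a point of $G_k$ nearest to $(1/2+\ee_k/4,0)$ it is therefore $(1+o(1))\ee_k/64$, which eventually exceeds $\delta_k$. Hence $\delta(DK_0,Q_k)\ge\ee_k/4-1/k$ for large $k$, and this is not $O(\delta_k^{1/2})$.

\subsection{The threshold}

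Take $\gamma=99/100$ and $\ee_k=1/k$ in Section~\ref{sqsec}. Then \eqref{cond2} holds and $\Phi_k$ is the identity on $G_k$. We have $M_k(x)=\tau_k(x_1)\tau_k(x_2)$, where
$$\tau_k(t)=\frac1{2\pi k^\gamma}\sum_{|l|\le k}\widehat\tau(l/k^\gamma)\cos\frac{lt}{k^\gamma},\qquad
\widehat\tau(\xi)=\frac{2(1-\cos(\xi/2))}{\xi^2}.$$
Put $R=k^{1/100}$. For fixed $t$, this Riemann sum differs from $\pi^{-1}\int_0^R\widehat\tau(\xi)\cos(t\xi)\,d\xi$ by $O(Rk^{-\gamma})=O(R^{-3})$. So $\tau_k(0)\to1/2$. Since $\tau(1)=0$, Fourier inversion and integration by parts give
\begin{align*}
\pi\tau_k(1)&=-\int_R^\infty\frac{2\cos\xi-\cos(3\xi/2)-\cos(\xi/2)}{\xi^2}\,d\xi+O(R^{-3})\\
&=\frac{2\sin R-\frac23\sin(3R/2)-2\sin(R/2)}{R^2}+O(R^{-3}).
\end{align*}
The last numerator equals $4/3$ when $R\equiv3\pi\pmod{4\pi}$, and $R$ tends to infinity in steps that tend to zero. Hence $M_k(e_1)\ge k^{-1/50}/(2\pi)>\delta_k$ for infinitely many $k$. For these $k$ we have $e_1\in Q_k$, so $Q_k\not\to DK_0$. Thus \eqref{cond2} alone does not ensure consistency. As there is no noise, the same example applies to Algorithm NoisyModDiff($\varphi$).

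\end{document}
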